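\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\dee{\partial}
\newcommand\diam{\operatorname{diam}}
\newcommand\no{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[The doubled slit carpet is co-Hopfian]{An elementary proof that\\ the doubled slit carpet is co-Hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merenkov proved that every quasisymmetric embedding of the doubled slit Sierpi\'nski carpet into itself is surjective. He deduced that a Gromov hyperbolic space with carpet boundary can be quasi-isometrically co-Hopfian. We give a short proof for the same carpet. It needs no conformal maps, no modulus of curve families, and no regularity of the image of the embedding. The main observation is that over almost every point of the square the slits prevent a curve from passing with non-zero horizontal velocity.
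\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\no
A group is called \emph{co-Hopfian} when it is isomorphic to none of its proper subgroups. Merenkov~\cite{Me10} studied two metric analogues of this notion.

The first concerns large scales. A self-map $\phi$ of a metric space $(Y,d)$ is a \emph{quasi-isometric embedding} if, for some $\lambda\geq1$ and $C\geq0$,
$$
\lambda^{-1}d(p,q)-C\leq d(\phi(p),\phi(q))\leq\lambda\, d(p,q)+C,\qquad p,q\in Y.
$$
The space is \emph{quasi-isometrically co-Hopfian} if for each such $\phi$ the distance to $\phi(Y)$ is a bounded function on $Y$.

The second is suited to boundaries at infinity. A topological embedding $f$ of one metric space into another is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$,
$$
\frac{d(f(p),f(p'))}{d(f(p),f(q))}\leq\eta\bigg(\frac{d(p,p')}{d(p,q)}\bigg)
$$
whenever $p,p',q$ are distinct. A space is \emph{quasisymmetrically co-Hopfian} if all its quasisymmetric embeddings into itself are surjective.

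By a \emph{Sierpi\'nski carpet} we mean a homeomorphic copy of the usual middle-ninths carpet. Such a space is homeomorphic to many of its proper subsets, so the main results of~\cite{Me10}, which we now state, have no purely topological explanation. For the terminology of hyperbolic spaces see~\cite{BS00}.

\begin{theorem}[Merenkov]\label{T:Qi}
Some visual roughly geodesic Gromov hyperbolic space with a Sierpi\'nski carpet as its boundary at infinity is quasi-isometrically co-Hopfian.
\end{theorem}

\begin{theorem}[Merenkov]\label{T:Qs}
The doubled slit carpet $X$, defined in Section~\ref{S:Slit}, is a quasisymmetrically co-Hopfian Sierpi\'nski carpet.
\end{theorem}

Our purpose is a simpler proof of Theorem~\ref{T:Qs}. Theorem~\ref{T:Qi} follows from it as in~\cite{Me10}, by means of three general results of Bonk and Schramm~\cite{BS00}.
\begin{itemize}
\item[(i)] A bounded complete metric space is bi-Lipschitz to the boundary, with a visual metric, of a visual roughly geodesic Gromov hyperbolic space $Y$ (Theorems~7.2 and~8.1).
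\item[(ii)] A quasi-isometric embedding $\phi\colon Y\to Y$ induces a quasisymmetric embedding $\dee\phi$ of the boundary into itself, and $y_n\to\xi$ implies $\phi(y_n)\to\dee\phi(\xi)$ (Proposition~6.3 and Theorem~6.5).
\item[(iii)] The Hausdorff distance between two quasi-isometrically embedded segments in $Y$ with common endpoints is bounded in terms of their constants and $Y$ (Proposition~5.4).
\end{itemize}
Take $Y$ with boundary $X$ and let $\phi$ be as in (ii). After changing $\phi$ at one point we may assume that it fixes the base point $o$. Any $p\in Y$ lies on a rough geodesic ray from $o$, and by Theorem~\ref{T:Qs} this ray ends at $\dee\phi(\xi)$ for some $\xi$. Let $y_n\to\xi$. Since triangles are thin, for large $n$ a rough geodesic $[o,\phi(y_n)]$ passes within a uniformly bounded distance of $p$. By (iii) so does $\phi([o,y_n])$, which gives Theorem~\ref{T:Qi}.

The core of Theorem~\ref{T:Qs} is that a quasisymmetric embedding $f\colon X\to X$ takes vertical curves to vertical curves. Merenkov obtains this in three steps. He shows that non-vertical curves have modulus zero, using an iteration of conformal maps and compactness of quasiconformal maps. He proves that $f(X)$ is Ahlfors 2-regular, using the maximal function theorem. He then applies Tyson's theorem~\cite{Ty98} on the quasi-invariance of modulus. Hakobyan~\cite{Ha17} replaced the conformal maps by direct modulus estimates, which cover many more slit spaces, in all dimensions. His argument also passes through regularity of the image and Tyson's theorem.

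We replace the three steps by two elementary inequalities. There is a null set $N$ in the unit square such that, for each open $U\supseteq N$, the horizontal extent of a rectifiable curve in $X$ is at most its length over $U$ (Section~\ref{S:Nv}). On the other hand, the length over $U$ of the image of a vertical segment is on average at most a constant times $|U|^{1/2}$, where $|U|$ is the area of $U$ (Section~\ref{S:Length}). It remains to let $|U|\to0$. The deepest analytic fact used is that a Lipschitz function of one variable is the integral of its derivative. Surjectivity then follows from the intermediate value theorem (Section~\ref{S:CoHopf}).

Several of the ideas are borrowed. Lemma~\ref{L:Length} is a packing argument of the kind that shows quasiconformal maps to be absolutely continuous on lines; see~\cite{Ge60}, and~\cite{Ty98,HKST01} for metric spaces. That one may neglect curves with positive length in a null set goes back to Fuglede~\cite{Fu57}, and this is applied to the standard carpet in~\cite[Example~9.1]{BBM25}. Eriksson-Bique and Joutsenlahti~\cite{EJ26} use differentiation along vertical curves near slits for another purpose, namely to rule out bi-Lipschitz embeddings. Viewing the double as a fibered space and studying the induced map of the base is an idea of~\cite{Ha17}. The embedding in Lemma~\ref{L:Carpet} is a closed formula for Merenkov's opening of the slits, in the manner of Denjoy's insertion of intervals. The ingredient for which we know no earlier source is the use of blocked points in Section~\ref{S:Nv}. Only the definition of $X$ is assumed from~\cite{Me10}.

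\section{The slit carpet and its double}\label{S:Slit}

\no
Let $Q=[0,1]^2$. The \emph{slit} of a dyadic square in $Q$ with side $2^{-n}$, $n\geq0$, and center $(a,b)$ is the segment
$$
s=\{a\}\times[b-h,b+h],\qquad h=2^{-n-2}.
$$
The slits are pairwise disjoint. A vertical line contains finitely many of them, and none if its abscissa is irrational.

Remove from $(0,1)^2$ the slits of length at least $2^{-n}$, and let $(\bar Q_n,d_n)$ be the completion of the resulting domain in its path metric. The \emph{slit carpet} $S$ is the inverse limit of the spaces $\bar Q_n$, and its metric $d$ is the increasing limit of the $d_n$. As a set, $S$ is $Q$ with every point $z$ of a slit, other than the two tips, replaced by a left copy $z^-$ and a right copy $z^+$. For all other $z\in Q$ we put $z^-=z^+=z$.

The projection $\pi=(x,y)\colon S\to Q$ is 1-Lipschitz. For $0\leq t\leq1$ the \emph{vertical segments}
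$$
\gamma_t^\pm\colon[0,1]\to S,\qquad \gamma_t^\pm(v)=(t,v)^\pm,
$$
are isometric embeddings. If $t$ is irrational, $0$, or $1$, the two segments coincide and we write $\gamma_t$.

For a slit $s$ as above, let $\tau_s(v)=\max\{h-|v-b|,0\}$ and
$$
\psi_s(p)=\begin{cases}
\tau_s(y(p))&\text{if $x(p)>a$ or $p=(a,y(p))^+$,}\\
0&\text{otherwise.}
\end{cases}
$$
On $Q\setminus s$ this formula gives a locally 1-Lipschitz function. Hence $\psi_s$ is 1-Lipschitz for $d_n$ when $n$ is large, and therefore for $d$.

The \emph{tile} over a dyadic square $D=[t_0,t_1]\times[v_0,v_1]$ consists of the points $(t,v)^+$ with $t_0\leq t<t_1$ and the points $(t,v)^-$ with $t_0<t\leq t_1$, where $v_0\leq v\leq v_1$. Its \emph{side} is that of $D$. No slit meets the bottom edge of $D$, except possibly at its ends. So in each $\bar Q_m$ two points of the tile can be joined by moving down, along this edge, and up. Thus
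\begin{equation}\label{E:Tile}
\text{a tile of side $2^{-n}$ has diameter at most $3\cdot2^{-n}$.}
\end{equation}
In particular, as $u$ tends to $t$ through irrational values, we have the uniform limits
\begin{equation}\label{E:Limit}
\gamma_u\to\gamma_t^+\ \text{ if }u\downarrow t,\qquad
\gamma_u\to\gamma_t^-\ \text{ if }u\uparrow t.
\end{equation}
Each tile is a union of four tiles of half the side. A decreasing sequence of tiles has a common point, because their squares do and the fibers of $\pi$ are finite. By~\eqref{E:Tile} and the usual bisection argument, $S$ is compact.

The \emph{doubled slit carpet} $X$, called $DS_2$ in~\cite{Me10}, consists of two copies of $S$, the \emph{sheets}, glued by the identity along $\pi^{-1}(\dee Q)$. Points $p,q$ in different sheets are at distance $\min_z(d(p,z)+d(z,q))$, where $z$ ranges over $\pi^{-1}(\dee Q)$. Thus $X$ is compact and $\diam X\leq6$. We define $\pi=(x,y)$ and $\psi_s$ on $X$ by the same formulas in both sheets. They remain 1-Lipschitz.

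We use the following theorem of Whyburn~\cite{Wh58}. If a sequence of Jordan domains in the 2-sphere has pairwise disjoint closures, diameters tending to zero, and dense union, then the complement of the union is a Sierpi\'nski carpet.

\begin{lemma}\label{L:Carpet}
The space $X$ is a Sierpi\'nski carpet.
\end{lemma}
\no
\emph{Proof.}
List the slits as $s_1,s_2,\dots$, let $a_k$ be the abscissa of $s_k$, and define a Lipschitz map $\Phi\colon S\to\R^2$ by
$$
\Phi=\Big(x+\sum_k2^{-k}\psi_{s_k},\ y\Big).
$$
Then $\Phi((t,v)^\pm)=(G_v(t\pm),v)$, where $G_v(t\pm)$ are the one-sided limits of the strictly increasing function
$$
G_v(t)=t+\sum_{k\colon a_k<t}2^{-k}\tau_{s_k}(v).
$$
This function jumps at $t$ exactly when $(t,v)^-\neq(t,v)^+$. So $\Phi$ is injective, and by compactness it is an embedding. At height $v$ its image is $[0,G_v(1)]$ with the open jump intervals removed. In other words, $\Phi(S)$ is obtained from
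$$
\Delta=\{(u,v): 0\leq v\leq1,\ 0\leq u\leq G_v(1)\}
$$
by removing the pairwise disjoint sets
$$
D_k=\{(u,v): G_v(a_k)<u<G_v(a_k)+2^{-k}\tau_{s_k}(v)\}.
$$
Since $G_v(t)$ is continuous in $v$, the set $\Delta$ is a closed Jordan region bounded by $\Phi(\pi^{-1}(\dee Q))$, and $D_k$ is a Jordan domain bounded by $\Phi(\pi^{-1}(s_k))$. These boundary curves are pairwise disjoint, and $\diam D_k\to0$ because $\Phi$ is Lipschitz. Every tile contains some $\pi^{-1}(s_k)$, so $\bigcup D_k$ is dense in $\Delta$. The double of $\Delta$ is a sphere, and Whyburn's theorem applies to the domains $D_k$ in its two halves.
\qed

\begin{lemma}\label{L:Pack}
Let $B(q_i,\rho_i)$ be pairwise disjoint open balls in $X$, with $0<\rho_i\leq3$, whose projections lie in an open set $U\subseteq\R^2$. Then $\sum\rho_i^2\leq72|U|$.
\end{lemma}
\no
\emph{Proof.}
Choose a tile that contains $q_i$ and has side in $[\rho_i/6,\rho_i/3)$. By~\eqref{E:Tile} it lies in $B(q_i,\rho_i)$. Disjoint tiles of one sheet project to squares with disjoint interiors. There are two sheets, so $\sum(\rho_i/6)^2\leq2|U|$.
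\qed

\section{Non-vertical curves}\label{S:Nv}

\no
A \emph{curve} is a continuous map $\sigma$ of a compact interval into $X$. Its \emph{width} is $w(\sigma)=\max(x\circ\sigma)-\min(x\circ\sigma)$, and it is \emph{vertical} if $w(\sigma)=0$. For an open set $U\subseteq\R^2$, let $\ell_U(\sigma)\in[0,\infty]$ be the \emph{length of $\sigma$ over $U$}, that is, the sum of the lengths of $\sigma$ on the components of $(\pi\circ\sigma)^{-1}(U)$.

We call $z\in Q$ \emph{blocked} if there is a sequence of slits, with midpoints $c_k$ and half-lengths $h_k\to0$, such that
$$
|z-c_k|/h_k\to0.
$$
Let $N$ be the set of points of $Q$ that are not blocked.

\begin{lemma}\label{L:Null}
The set $N$ has area zero.
\end{lemma}
\no
\emph{Proof.}
Write the two coordinates of a uniformly random $z\in Q$ in binary. The successive pairs of digits are independent and uniformly distributed in $\{0,1\}^2$. So almost surely, for every $k$ there is $n\geq k$ such that pair number $n+1$ is $(1,1)$ and the next $k$ pairs are $(0,0)$. The first $n$ pairs determine a dyadic square. Its slit has half-length $h_k=2^{-n-2}$, and its center $c_k$ satisfies $z-c_k\in[0,2^{1-k}h_k]^2$.
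\qed

\begin{lemma}\label{L:Width}
If $\sigma$ is a rectifiable curve in $X$ and $U\supseteq N$ is open, then $w(\sigma)\leq\ell_U(\sigma)$.
\end{lemma}
\no
\emph{Proof.}
Parametrize $\sigma$ by arc length on $[0,L]$, so that $x\circ\sigma$ is 1-Lipschitz. We claim that if $x\circ\sigma$ has a derivative $m$ at $u\in(0,L)$ and $z=\pi(\sigma(u))$ is blocked, then $m=0$. The lemma follows from this, since then
$$
w(\sigma)\leq\int_0^L|(x\circ\sigma)'|\,du\leq\int_{(\pi\circ\sigma)^{-1}(U)}du=\ell_U(\sigma).
$$

Suppose that $m\neq0$. Let $s$ run through a sequence of slits showing that $z$ is blocked, and write $(a,b)$ for its midpoint and $h$ for its half-length. On $I=[u-h/2,u+h/2]$ we have $|y\circ\sigma-b|\leq h/2+o(h)$, while
$$
x(\sigma(u\pm h/2))-a=\pm mh/2+o(h).
$$
So for $s$ far enough along the sequence, $|y\circ\sigma-b|<h$ on $I$, and the ends of $\sigma|_I$ lie on opposite sides of the line $x=a$. This means that $\sigma$ crosses the slit, which is impossible: the function $\psi_s(\sigma)/\tau_s(y\circ\sigma)$ would be continuous on $I$ with range $\{0,1\}$.
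\qed

\section{Images of vertical curves}\label{S:Length}

\no
Let $f\colon X\to X$ be a quasisymmetric embedding. With $H=\max\{\eta(1),1\}$ we have
\begin{equation}\label{E:Weak}
d(p,p')\leq d(p,q)\quad\Longrightarrow\quad d(f(p),f(p'))\leq H\,d(f(p),f(q)).
\end{equation}
We fix one of the sheets and regard the segments $\gamma_t^\pm$ as curves in it. Integrals in $t$ are taken over irrational $t$. They may be read as upper integrals, so the measurability of $\ell_U(f\circ\gamma_t)$ plays no role.

\begin{lemma}\label{L:Length}
For every open set $U\subseteq\R^2$,
$$
\int_0^1\ell_U(f\circ\gamma_t)\,dt\leq17H|U|^{1/2}.
$$
\end{lemma}
\no
\emph{Proof.}
Given $n\in\N$ and an irrational $t$, put
$$
q_j(t)=f(\gamma_t(j/n)),\qquad r_j(t)=d(q_j(t),q_{j+1}(t)).
$$
Call $j\in\{0,\dots,n-1\}$ \emph{good for $t$} if $U$ contains the open disc of radius $r_j(t)$ about $\pi(q_j(t))$. Let $L_n(t)$ be the sum of $r_j(t)$ over the good $j$. By~\eqref{E:Limit}, $L_n$ is a Borel function. Moreover,
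\begin{equation}\label{E:Liminf}
\ell_U(f\circ\gamma_t)\leq\liminf_{n\to\infty}L_n(t).
\end{equation}
Indeed, let $K$ be a finite union of compact intervals that $\pi\circ f\circ\gamma_t$ maps into $U$. Since $\max_jr_j(t)\to0$, for large $n$ every $j<n$ with $j/n\in K$ is good. Lengths of inscribed polygons tend to the length of a curve as the mesh tends to zero, so $\liminf L_n(t)$ is at least the length of $f\circ\gamma_t$ on $K$. Taking the supremum over $K$ gives~\eqref{E:Liminf}.

Now fix $n$ and an irrational $\theta\in(0,1/n)$, and put $t_i=\theta+i/n$. The $n^2$ points $\gamma_{t_i}(j/n)$, $0\leq i,j<n$, are at least $1/n$ apart, because their projections are. Each is at distance exactly $1/n$ from $\gamma_{t_i}((j+1)/n)$. By~\eqref{E:Weak}, the distance from $q_j(t_i)$ to the image of any other of these points is at least $r_j(t_i)/H$. Hence the balls
$$
B\big(q_j(t_i),\,r_j(t_i)/(2H)\big),\qquad 0\leq i,j<n,
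$$
are pairwise disjoint. Their radii are at most $3$, and those with $j$ good for $t_i$ project into $U$. The Cauchy--Schwarz inequality and Lemma~\ref{L:Pack} give
$$
\sum_{i=0}^{n-1}L_n(\theta+i/n)\leq n\bigg(\sum_{i}\ \sum_{j\text{ good for }t_i}r_j(t_i)^2\bigg)^{1/2}\leq n\big(288H^2|U|\big)^{1/2}.
$$
Integration over $\theta\in(0,1/n)$ yields $\int_0^1L_n\,dt\leq17H|U|^{1/2}$. Fatou's lemma and~\eqref{E:Liminf} finish the proof.
\qed

\begin{corollary}\label{C:Base}
There is a continuous $g\colon[0,1]\to[0,1]$ with $x\circ f=g\circ x$.
\end{corollary}
\no
\emph{Proof.}
Lemma~\ref{L:Length} with $U=(-1,2)^2$ shows that $f\circ\gamma_t$ is rectifiable for almost every $t$. So for every open $U\supseteq N$, Lemmas~\ref{L:Width} and~\ref{L:Length} give
$$
\int_0^1w(f\circ\gamma_t)\,dt\leq17H|U|^{1/2}.
$$
By Lemma~\ref{L:Null} the right-hand side can be made arbitrarily small. Thus $f\circ\gamma_t$ is vertical for almost every $t$, and by~\eqref{E:Limit} all the curves $f\circ\gamma_t^\pm$ are vertical. This holds in both sheets. The segments $\gamma_t^\pm$ of the two sheets cover $x^{-1}(t)$ and start at the same point $(t,0)$. Hence $x\circ f$ is constant on $x^{-1}(t)$, and its value $g(t)=x(f(t,0))$ is continuous in $t$.
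\qed

\section{Co-Hopfian property}\label{S:CoHopf}

\no
What remains is one-dimensional topology. Let $F_t=x^{-1}(t)\subset X$, and let $C_t^+$ and $C_t^-$ be the unions of the two copies of $\gamma_t^+$ and of $\gamma_t^-$, respectively. Then $F_t=C_t^+\cup C_t^-$ is a finite graph. For $0<t<1$ the sets $C_t^\pm$ are topological circles, and for irrational $t$ both equal $F_t$. The end fibers $F_0$ and $F_1$ are arcs, since the sheets are glued along them.

Together with Lemma~\ref{L:Carpet}, the next theorem proves Theorem~\ref{T:Qs}.

\begin{theorem}\label{T:Onto}
Every quasisymmetric embedding $f\colon X\to X$ is surjective.
\end{theorem}
\no
\emph{Proof.}
By Corollary~\ref{C:Base}, $f(F_t)\subseteq F_{g(t)}$ for all $t$. An embedding of a circle into a circle is surjective, so
\begin{equation}\label{E:Full}
f(F_t)=F_{g(t)}\quad\text{if $0<t<1$ and $g(t)$ is irrational.}
\end{equation}
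As $f$ is injective, $g$ takes no irrational value twice in $(0,1)$. Also, $g$ is constant on no interval, since a finite graph does not contain infinitely many disjoint circles.

It follows that $g$ is injective. Indeed, if $t_1<t_2$ and $g(t_1)=g(t_2)$, choose $t\in(t_1,t_2)$ with $g(t)\neq g(t_1)$. An irrational number strictly between these two values is attained both in $(t_1,t)$ and in $(t,t_2)$, a contradiction. So $g$ is a homeomorphism onto an interval $[a,b]$, and it maps $\{0,1\}$ onto $\{a,b\}$.

By~\eqref{E:Full}, the compact set $f(X)$ contains $F_u$ for every irrational $u\in(a,b)$. By~\eqref{E:Limit}, it then contains $C_u^+$ for $a\leq u<b$ and $C_u^-$ for $a<u\leq b$. In particular, $f^{-1}$ embeds each of $C_a^+$ and $C_b^-$ into one of the arcs $F_0$, $F_1$. So neither is a circle, which forces $a=0$ and $b=1$. Hence $f(X)$ contains every fiber.
\qed

\end{document}
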